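\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\bS}{\overline{\Sigma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[CLT from Gaussian Comparison]{Central Limit Theorems from Gaussian Comparison in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Gaussian approximation of a sum of i.i.d.\ random vectors reduces to the comparison of two Gaussian laws, one with the sample covariance and one with the true covariance. For every norm and every translation-invariant class of Lipschitz test functions, the error in the central limit theorem is controlled by a weighted average of these comparison errors. The constant is universal, and nothing beyond finite variance is assumed. Polynomial rates slower than $n^{-1/2}$ transfer without loss. At the rate $n^{-1/2}$ a factor $\log n$ is lost, and this loss is unavoidable. A version for the Kolmogorov distance over hyperrectangles holds up to logarithmic factors. Combining the reduction with a new Gaussian comparison inequality, we obtain the rate $n^{-1/2}\log p$, up to powers of $\log n$, for all Lipschitz L-convex statistics of bounded data in $\R^p$ with arbitrary covariance. This class contains the maximum and statistics whose level sets have up to $p!$ facets.
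\end{abstract}

\maketitle

\section{Introduction}

Consider i.i.d.\ centered random vectors $X,X_1,X_2,\dots$ in $\R^p$ with covariance matrix $\Sigma$. Write $\gamma_A$ for the law $N(0,A)$, and put
\[
S_n:=\frac{1}{\sqrt n}\sum_{i=1}^nX_i,\qquad \bS_n:=\frac1n\sum_{i=1}^nX_iX_i',\qquad Y\sim\gamma_\Sigma .
\]
High-dimensional inference rests on two approximations. The central limit theorem (CLT) replaces the law of $S_n$ by $\gamma_\Sigma$. The multiplier bootstrap then replaces $\gamma_\Sigma$ by $\gamma_{\bS_n}$.

Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} justified both steps for maxima and hyperrectangles when $p$ is exponentially large in a power of $n$. Up to logarithms, the rate $n^{-1/6}$ of \cite{CCK17} was improved to $n^{-1/4}$ in \cite{CCKK22}, to $n^{-1/3}$ in \cite{GZ26}, and to $n^{-1/2}$ in \cite{LM26,CCKK26}. He and Cheng \cite{HC26} obtained the optimal bound $CB n^{-1/2}\log^{3/2}p$ for standardized coordinates bounded by $B$. Sharp bounds for convex sets are given in \cite{Ling26,Zh26}.

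These theorems treat one class of sets at a time, under tail conditions adapted to that class. Where both approximations are studied, they receive separate proofs. The second requires only a comparison inequality for Gaussian laws and a law of large numbers for $\bS_n$. The first requires control of higher derivatives of a smoothed test function along a non-Gaussian path. Yet the two rates often agree. We therefore ask:
\begin{equation}\label{eq:question}
\text{\emph{If $\gamma_{\bS_n}$ is close to $\gamma_\Sigma$, must the law of $S_n$ be close to $\gamma_\Sigma$?}}
\end{equation}
For infinitesimal scalar arrays, the qualitative answer is Raikov's theorem \cite{Raikov38}: the CLT holds when the sum of squares concentrates at its mean.

We give a quantitative answer to \eqref{eq:question} in every dimension. For example, suppose that the expected Wasserstein distance between $\gamma_{\bS_m}$ and $\gamma_\Sigma$, in an arbitrary norm, is at most $Km^{-b}$ for all $m$, where $0<b<1/2$. Then $S_n$ and $Y$ can be coupled so that
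\[
\E\|S_n-Y\|\le C_b\,(K+\E\|X\|+\E\|Y\|)\,n^{-b}.
\]
The principle holds separately for each translation-invariant class of Lipschitz functions. A Gaussian comparison inequality for such a class therefore yields a CLT for the same class. The proof does not differentiate the test functions. It rests on an exact identity between two Poisson sums.

The reduction also gives new limit theorems. The nearly optimal bounds in \cite{LM26,HC26} use log-concavity of the Gaussian measures of the facets of a polytope. We show that submodularity and equivariance under common shifts already yield a nearly optimal rate for smooth functions of a statistic, however many facets its level sets have.

Section \ref{sec:main} states the reduction, first for Lipschitz classes and then for hyperrectangles. Section \ref{sec:sub} treats submodular statistics. Section \ref{sec:boot} contains bootstrap theorems, and Section \ref{sec:key} states the lemma behind the reduction. Proofs are collected in the Appendix.

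\subsection{Notation}
We take $p\ge3$. The letters $C,c$ denote positive universal constants, unless a subscript shows a dependence. For a class $\F$ of functions, let
\[
d_\F(U,V):=\sup_{f\in\F}|\E f(U)-\E f(V)|.
\]
For a class $\A$ of sets, $\rho_\A$ is the same distance for indicators. We write $\rho$ when $\A$ is the class of all hyperrectangles. The arguments may be random vectors or laws. For a random matrix $A$, the distance $d_\F(\gamma_A,\gamma_\Sigma)$ is evaluated at the realized $A$ and is thus random.

We call $\F$ \emph{admissible} for a norm $\|\cdot\|$ if its members are $1$-Lipschitz and $f(\cdot+y)\in\F$ for all $f\in\F$ and $y\in\R^p$. Adding a scalar to a vector adds it to each coordinate, and $\le,\vee,\wedge$ act coordinatewise. For matrices, $\|A\|_\infty:=\max_{j,k}|A_{jk}|$ and $\langle A,B\rangle:=\tr(A'B)$. For $A$ positive semidefinite, $|v|_A:=(v'Av)^{1/2}$.

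\section{From Gaussian Comparison to the CLT}\label{sec:main}

Let $(N_t)_{t\ge0}$ be a unit rate Poisson process, independent of the $X_i$, and define
\[
\hS_t:=\frac1t\sum_{i=1}^{N_t}X_iX_i'.
\]
The random sample size lets $\hS_t$ fluctuate even when $XX'$ is constant, as it is for a scalar random sign. For real $m\ge1$, set
\[
\Delta_m(\F):=\sup_{t\ge m}\ \sup_{0<u\le1}\ u^{-1/2}\,\E\,d_\F(\gamma_{u\hS_t},\gamma_{u\Sigma}).
\]
If $\F$ is closed under the rescalings $f\mapsto rf(\cdot/r)$, $r>0$, the expression does not depend on $u$. Our main result is the following.

\begin{theorem}[Abstract Transfer Theorem]\label{thm:main}
Let $\F$ be admissible for a norm $\|\cdot\|$ on $\R^p$. Then for all $n\ge1$,
\[
d_\F(S_n,Y)\le\frac{C}{\sqrt n}\Big\{\sum_{m=1}^n\frac{\Delta_m(\F)}{\sqrt m}+\E\|X\|+\E\|Y\|\Big\}.
\]
\end{theorem}

Let $\mathcal W$ be the $1$-Wasserstein distance for $\|\cdot\|$. It equals $d_\F$ for the class of all $1$-Lipschitz functions.

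\begin{corollary}[Coupling in an Arbitrary Norm]\label{cor:W}
Suppose that $\E\,\mathcal W(\gamma_{\bS_m},\gamma_\Sigma)\le Km^{-b}$ for all integers $m\ge1$. If $0<b<1/2$, then
\[
\mathcal W(S_n,Y)\le C_b\,(K+\E\|X\|+\E\|Y\|)\,n^{-b}.
\]
If $b=1/2$, the bound holds with an additional factor $\log(en)$.
\end{corollary}

In the generality of Theorem \ref{thm:main}, this logarithm cannot be removed.

\begin{proposition}[Sharpness]\label{prop:log}
For every sufficiently large $n$, there are a dimension $p$, a norm, an admissible class $\F$ closed under rescalings, and a bounded vector $X$ such that $\E\|X\|+\E\|Y\|\le C$ and
\[
\Delta_m(\F)\le \frac{C}{\sqrt m}\quad\text{for all }m\ge1,\qquad d_\F(S_n,Y)\ge \frac{c\log n}{\sqrt n}.
\]
\end{proposition}

We next turn to hyperrectangles. Put
$\Delta^{\re}_m:=\sup_{t\ge m}\E\,\rho(\gamma_{\hS_t},\gamma_\Sigma)$.

\begin{theorem}[Transfer Theorem for Hyperrectangles]\label{thm:rect}
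For all $n\ge3$,
\[
\rho(S_n,Y)\le C\log(pn)\,(\log n)\max_{1\le m\le n}\sqrt{m/n}\;\Delta_m^{\re}.
\]
\end{theorem}

\begin{remark}[Scope of the theorems]
Both theorems apply to each distribution with finite variance. They assume nothing about higher moments, the dimension, or the rank of $\Sigma$. These features affect the bounds only through the displayed quantities.

There are three limitations. First, the converse fails, since for Gaussian $X$ the CLT is exact however poorly $\Sigma$ is estimated. Second, the proof uses identical distributions. Third, because of its logarithmic factors, Theorem \ref{thm:rect} does not improve the worst-case bound of \cite{HC26} for bounded data.
\end{remark}

\begin{remark}[Relation to previous work]
Gin\'e and Zinn \cite{GZ90} showed that bootstrap consistency is equivalent to the CLT for a fixed empirical process. Mammen \cite{Mammen92} did so for scalar triangular arrays. These results are asymptotic and do not cover growing dimension.

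The closest quantitative ideas known to us are the martingale embeddings of Eldan, Mikulincer and Zhai \cite{EMZ20} and the Stein kernel bounds of \cite{FK21,CCKK22}. There too the error is governed by fluctuations of a random matrix, but for a particular metric and through estimates specific to it. Theorem \ref{thm:main} uses the Gaussian comparison as a black box. The use of invariance properties of a metric goes back to Zolotarev \cite{Zol77}. The recursion in the proof of Theorem \ref{thm:rect} follows the pattern of \cite{Bolt84,CCK17}.
\end{remark}

\section{High Dimensional CLT for Submodular Statistics}\label{sec:sub}

In this section, Lipschitz constants refer to $\|\cdot\|_\infty$.

\begin{definition}
A continuous function $f:\R^p\to\R$ is \emph{submodular} if $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$ for all $x,y$. Following \cite{Murota03}, we call it \emph{L-convex} if, in addition, there is $\lambda\in\R$ with $f(x+s)=f(x)+\lambda s$ for all $x\in\R^p$ and $s\in\R$.
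\end{definition}

\begin{example}
The following functions, and all their translates, are L-convex and $1$-Lipschitz:
\begin{itemize}
\item the maximum, and the average of the $k$ largest coordinates;
\item $\sum_kc_kx_{(k)}$, where $x_{(1)}\ge\dots\ge x_{(p)}$, $c_1\ge\dots\ge c_p$, and $\sum_k|c_k|\le1$;
\item the largest average weight of a basis of a matroid on $\{1,\dots,p\}$, for instance of a spanning tree of a graph with $p$ edges.
\end{itemize}
Their level sets can have $\binom pk$ or $p!$ facets. Bounds for polytopes, such as those in \cite[Section 3]{CCK17}, involve the logarithm of this number, which can be far larger than $n$.
\end{example}

Slepian's inequality already gives an optimal result through Theorem \ref{thm:main}.

\begin{proposition}[CLT for Submodular Functions]\label{prop:sub}
If $\E\|X\|_\infty^4\le B^4$, then every submodular $1$-Lipschitz function $f$ satisfies
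\[
|\E f(S_n)-\E f(Y)|\le CB\,(n^{-1}\log^3p)^{1/4}.
\]
\end{proposition}

To pass beyond $n^{-1/4}$ we need a finer comparison inequality. Define
\[
h(\Sigma_0,\Sigma_1):=\sup_{\|v\|_1\le1}\big|\,|v|_{\Sigma_0}-|v|_{\Sigma_1}\big| .
\]
This is the Hausdorff distance in $\|\cdot\|_\infty$ between the two covariance ellipsoids.

\begin{theorem}[Gaussian Comparison for L-convex Statistics]\label{thm:comp}
Let $\Sigma_0,\Sigma_1$ be covariance matrices. Let $\sigma,\epsilon>0$ satisfy $\|\Sigma_0\|_\infty\le\sigma^2$ and $h(\Sigma_0,\Sigma_1)\le\epsilon$. Let $f$ be L-convex and $1$-Lipschitz, and let $\phi\in C^2(\R)$ satisfy $|\phi'|\le1$ and $|\phi''|\le\sigma^{-1}\sqrt{\log p}$. Then
\[
\Big|\int\phi\circ f\,d\gamma_{\Sigma_1}-\int\phi\circ f\,d\gamma_{\Sigma_0}\Big|\le C\epsilon\sqrt{\log p}\,\log(e+\sigma/\epsilon).
\]
\end{theorem}

Chatterjee's error bound in the Sudakov--Fernique inequality \cite{Chat05} is of order $\|\Sigma_1-\Sigma_0\|_\infty^{1/2}\sqrt{\log p}$. Always $h(\Sigma_0,\Sigma_1)\le\|\Sigma_1-\Sigma_0\|_\infty^{1/2}$, and the gap can be large. For the sample covariance of bounded data, the right side is typically of order $n^{-1/4}$ and the left side is at most of order $n^{-1/2}$, up to logarithms.

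Let $\F^L$ consist of all $\phi\circ f$ with $f$ L-convex and $1$-Lipschitz, $\phi\in C^2(\R)$, $|\phi'|\le1$, and $|\phi''|\le\sqrt{\log p}$. For $B\ge1$ and $2<q\le\infty$, consider the condition
\begin{itemize}
\item[(E)] \emph{$\|\Sigma\|_\infty\le1$, and the $L^q$ norm of $\|X\|_\infty$ is at most $B$.}
\end{itemize}
Put $D_{n,q}:=(\log p)^{1-1/q}/n^{1/2-1/q}$.

\begin{theorem}[High Dimensional CLT for L-convex Statistics]\label{thm:L}
Under \emph{(E)}, for all $n\ge3$,
\[
d_{\F^L}(S_n,Y)\le C_q\,B\,D_{n,q}\log^{9/2}n .
\]
\end{theorem}

\begin{remark}[Optimality]
Suppose that $\log p\le n$. Fix a universal $c_0\le1$ such that the maximum of $p$ independent standard normal variables has mean at least $c_0\sqrt{\log p}$, and put $\alpha:=c_0^2(\log p)/(4n)$. With probability $\alpha$, let $X$ be $\alpha^{-1/q}$ times a vector of independent signs. Otherwise let $X=0$. Then (E) holds with $B=1$, and
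\[
\E\max_jY_j-\E\max_jS_{nj}\ge c_0\alpha^{1/2-1/q}\sqrt{\log p}-\sqrt n\,\alpha^{1-1/q}\ge cD_{n,q}.
\]
Hence Proposition \ref{prop:sub} is optimal up to a constant, and Theorem \ref{thm:L} is optimal in $n$ and $p$ up to the power of $\log n$. In this sense the whole class costs no more than the maximum alone.
\end{remark}

\section{Multiplier and Half-Sample Bootstrap Theorems}\label{sec:boot}

Let $S_n^e:=n^{-1/2}\sum_{i\le n}e_i(X_i-\bar X)$, where $\bar X$ is the sample mean and the $e_i$ are standard normal, independent of each other and of the data. Write $\mathcal L^*$ for a conditional law given the data.

\begin{corollary}[Multiplier Bootstrap for L-convex Statistics]\label{cor:MB}
Under \emph{(E)}, for all $n\ge3$,
\[
\E\,d_{\F^L}(\mathcal L^*(S_n^e),S_n)\le C_q\,B\,D_{n,q}\log^{9/2}n .
\]
\end{corollary}

For half-sampling \cite{Wu90}, a transfer theorem holds with constant one. For even $m$, let $S_m^{\varepsilon}:=m^{-1/2}\sum_{i\le m}\varepsilon_iX_i$, where $\varepsilon$ is independent of the data and uniform among sign vectors with sum zero. Define the bootstrap error
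\[
\rho^{HS}_m(\A):=\E\,\rho_\A(\mathcal L^*(S_m^\varepsilon),S_m),
\]
using outer expectation if necessary. This quantity involves no Gaussian law.

\begin{proposition}[Half-Sampling Implies the CLT]\label{prop:HS}
Let $\A$ be a class of convex Borel sets, closed under the maps $A\mapsto rA+y$ with $r>0$ and $y\in\R^p$. Then
\[
\rho_\A(S_n,Y)\le\sum_{j\ge0}\rho^{HS}_{2\cdot4^jn}(\A).
\]
\end{proposition}

In particular, a bound $Km^{-b}$, $b>0$, for half-sampling over hyperrectangles or over all convex sets implies the bound $C_bKn^{-b}$ in the CLT, in any dimension.

\section{Key Lemma}\label{sec:key}

Let $v_1,v_2,\dots$ be independent and uniform on $[0,1]$, independent of everything else. Define
\[
T_t:=\sum_{i\le N_t}X_i,\qquad Q_t:=\sum_{i\le N_t}X_iX_i',\qquad \widetilde Q_t:=\sum_{i\le N_t}v_iX_iX_i' .
\]
From now on, $Z_s$ denotes a vector with law $\gamma_{s\Sigma}$, independent of the terms to which it is added.

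\begin{lemma}[Key Lemma]\label{lem:key}
Let $\F$ be admissible and $d=d_\F$. For every $t>0$,
\[
d(2T_t+Z_{10t},\,T_{2t}+Z_{12t})\le20\,\E\,d(\gamma_{Q_t},\gamma_{t\Sigma})+4\,\E\,d(\gamma_{\widetilde Q_t},\gamma_{t\Sigma/2}).
\]
\end{lemma}

Both vectors on the left have covariance $14t\Sigma$. Passing from the first to the second halves the jumps and makes half of the non-Gaussian variance Gaussian. The Gaussian component needed for this step is returned in full, so the step can be repeated.

\appendix

\section{Auxiliary inequalities}

We use one property of a translation-invariant distance $d$ throughout. If $R$ is measurable with respect to a $\sigma$-field $\mathcal G$, then conditioning on $\mathcal G$ gives
\begin{equation}\label{eq:cond}
d(R+U,R+V)\le\E\,d\big(\mathcal L(U\mid\mathcal G),\mathcal L(V\mid\mathcal G)\big).
\end{equation}
In particular, $d$ is subadditive over independent summands.

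\begin{lemma}[Nazarov's inequality; {\cite{Naz03}, \cite[Lemma A.1]{CCK17}}]\label{lem:naz}
Let $G$ be a centered Gaussian vector in $\R^p$ with unit variances. For each $y\in\R^p$, the variable $\max_j(G_j-y_j)$ has a density bounded by $C\sqrt{\log p}$.
\end{lemma}

The next lemma localizes a chaining argument of Rudelson and Vershynin \cite{RV08}.

\begin{lemma}\label{lem:cov}
Under \emph{(E)}, for all integers $k\ge1$,
\[
\E\,h(\bS_k,\Sigma)\le CB\,(k^{-1}\log p)^{1/2-1/q}\log^{5/2}(ek).
\]
The same bound holds for $\hS_t$, with real $t\ge1$ in place of $k$.
\end{lemma}

\begin{proof}
First suppose that $\|X\|_\infty\le K$. This part uses only $\Sigma=\E XX'$, and not that $X$ is centered. Put
\[
\theta:=K(k^{-1}\log p)^{1/2}\log^{3/2}(ek),\qquad \|v\|_X:=\max_{i\le k}|v'X_i|.
\]
Each $v$ in the unit $\ell_1$ ball is the mean of a random vector whose values are zero or signed basis vectors. By Hoeffding's inequality, an average of $\lceil2K^2s^{-2}\log(4k)\rceil$ independent copies lies within $s$ of $v$ in $\|\cdot\|_X$ with positive probability. So, for $s\le K$, the logarithm of the $s$-covering number of the ball is at most $CK^2s^{-2}(\log p)\log(ek)$. This is Maurey's argument.

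Let $\mathcal T_r:=\{v:\|v\|_1\le1,\ |v|_\Sigma\le r\}$, and put
\[
W_r:=\sup_{v\in\mathcal T_r}|v'(\bS_k-\Sigma)v|,\qquad R:=(r^2+W_r)^{1/2}.
\]
Given the data, consider the Rademacher process $k^{-1}\sum_i\varepsilon_i(v'X_i)^2$ on $\mathcal T_r$. Its increments are bounded by $2R\|v-w\|_X$ and are sub-Gaussian with scale $2Rk^{-1/2}\|v-w\|_X$. Symmetrization and Dudley's bound, truncated at $s=K/\sqrt k$, give
\[
\E W_r\le C\theta\,\E R\le C\theta(r^2+\E W_r)^{1/2}.
\]
Hence $\E W_r\le C\theta r$ for $r\ge\theta$. Splitting the ball according to the size of $|v|_\Sigma\le K$, we get
\[
h(\bS_k,\Sigma)\le W_\theta^{1/2}+\sum_{l\ge0:\ 2^l\theta\le K}\frac{W_{2^{l+1}\theta}}{2^l\theta}.
\]
Therefore $\E\,h(\bS_k,\Sigma)\le C\theta\log(ek)$. This settles the case $q=\infty$.

For finite $q$, replace $X$ by $X1\{\|X\|_\infty\le K\}$. By the triangle inequality in the true and empirical $L^2$ norms, this changes $\E\,h$ by at most $2B^{q/2}K^{1-q/2}$. Take $K=B(k/\log p)^{1/q}$.

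Finally,
\begin{equation}\label{eq:depois}
h(\hS_t,\Sigma)\le\sqrt{N_t/t}\;h(\bS_{N_t},\Sigma)+B\,|\sqrt{N_t/t}-1|,
\end{equation}
where the first term is zero if $N_t=0$. Take expectations and use $\E|\sqrt{N_t/t}-1|\le t^{-1/2}$.
\end{proof}

\section{Proof for Section \ref{sec:key}}

\subsection*{Proof of Lemma \ref{lem:key}}
Fix $t$. For a finite measure $\mu$ on $\R$, let $[\mu]$ denote a vector distributed as $\sum_iw_iX_i$. Here $(w_i)$ is a Poisson point process with intensity $t\mu$, independent of the $X_i$. Brackets that are added together are taken to be independent. By superposition, $[\mu+\mu']$ and $[\mu]+[\mu']$ have the same law. Also $[\delta_0]=0$, while $[\delta_2]$ has the law of $2T_t$ and $[2\delta_1]$ has the law of $T_{2t}$.

Let $\nu:=N(0,1)$ and $\widetilde\nu:=\int_0^1N(0,v)\,dv$. Denote the two expectations in the lemma by $\eta$ and $\widetilde\eta$.

\medskip
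\textbf{Step 1}. For each probability measure $\mu$ with a finite first moment,
\begin{equation}\label{eq:move}
d([\mu*\nu],[\mu]+Z_t)\le\eta,\qquad d([\mu*\widetilde\nu],[\mu]+Z_{t/2})\le\widetilde\eta .
\end{equation}
To see this, realize $[\mu*\widetilde\nu]$ as $\sum_{i\le N_t}(w_i+\sqrt{v_i}\,g_i)X_i$, with independent $w_i\sim\mu$ and $g_i\sim\nu$. Given everything except the $g_i$, this is the constant $\sum_iw_iX_i$ plus a vector with law $\gamma_{\widetilde Q_t}$. The second bound now follows from \eqref{eq:cond}. The first follows in the same way with $v_i\equiv1$.

\medskip
\textbf{Step 2}. Let $\tau$ be the probability measure with density $(1-|x-1|)_+$. We claim that
\begin{equation}\label{eq:identity}
\delta_2*\widetilde\nu+\delta_0*\widetilde\nu+2\tau=2\,\delta_1*\widetilde\nu+2\,\tau*\nu .
\end{equation}
The characteristic functions of $\widetilde\nu$ and $\tau$ are $2(1-e^{-s^2/2})/s^2$ and $-(e^{is}-1)^2/s^2$. The difference of the two sides thus has Fourier transform
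\[
(e^{is}-1)^2\,\frac{2(1-e^{-s^2/2})}{s^2}-\frac{2(e^{is}-1)^2}{s^2}\,(1-e^{-s^2/2})=0 .
\]
Moreover, the density of $2\tau$ with respect to $\nu$ is largest at $x=1$, where it equals $2\sqrt{2\pi e}<9$. So $\kappa:=9\nu-2\tau$ is a nonnegative measure.

\medskip
\textbf{Step 3}. Split $Z_{10t}$ into two copies of $Z_{t/2}$ and nine copies of $Z_t$. By \eqref{eq:move}, the vector $[\delta_2]+Z_{10t}$ is within $9\eta+2\widetilde\eta$ of
\[
[\delta_2*\widetilde\nu]+[\delta_0*\widetilde\nu]+[9\nu].
\]
By \eqref{eq:identity} and superposition, this has exactly the law of
\[
[2\,\delta_1*\widetilde\nu]+[2\,\tau*\nu]+[\kappa].
\]
By \eqref{eq:move} again, this is within $2\eta+2\widetilde\eta$ of
\[
[2\delta_1]+Z_t+[2\tau]+Z_{2t}+[\kappa],
\]
which has the law of $[2\delta_1]+[9\nu]+Z_{3t}$. Replacing $[9\nu]$ by $Z_{9t}$ costs at most $9\eta$ and gives $[2\delta_1]+Z_{12t}$. The total cost is $20\eta+4\widetilde\eta$. \qed

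\section{Proofs for Section \ref{sec:main}}

In this section, $U_k:=X_1+\dots+X_k$.

\subsection*{Proof of Theorem \ref{thm:main}}
Fix $n$. Write $\Delta_m=\Delta_m(\F)$, which is nonincreasing in $m$. Put
\[
d(U,V):=\sqrt n\,d_\F(U/\sqrt n,V/\sqrt n).
\]
This is again the distance of an admissible class. By the definition of $\Delta_t$,
\begin{equation}\label{eq:basic}
\E\,d(\gamma_{aQ_t},\gamma_{at\Sigma})\le\sqrt{at}\,\Delta_t\qquad\text{if }t\ge1\text{ and }0<at\le n .
\end{equation}

\medskip
\textbf{Step 1}. We show that
\begin{equation}\label{eq:block}
d(T_t+Z_{3t},Z_{4t})\le C\sqrt t\,\Delta_{t/2}\qquad\text{for }2\le t\le n.
\end{equation}
Let $\omega_{il}$ be the $l$th binary digit of $v_i$. Then
\[
\widetilde Q_s=\sum_{l\ge1}2^{-l}Q^{(l)},\qquad Q^{(l)}:=\sum_{i\le N_s}\omega_{il}X_iX_i',
\]
and each $Q^{(l)}$ has the law of $Q_{s/2}$. Given these matrices, $\gamma_{a\widetilde Q_s}$ is the convolution of the laws $\gamma_{a2^{-l}Q^{(l)}}$. For $s\ge2$ and $as\le n$, subadditivity and \eqref{eq:basic} therefore give
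\begin{equation}\label{eq:unif}
\E\,d(\gamma_{a\widetilde Q_s},\gamma_{as\Sigma/2})\le\sum_{l\ge1}(2^{-l-1}as)^{1/2}\Delta_{s/2}\le C\sqrt{as}\,\Delta_{s/2}.
\end{equation}
The passage to the infinite series is valid because the test functions are Lipschitz.

Define $H_j:=2^{-j}T_{2^jt}+Z_{(4-2^{-j})t}$ for $j\ge0$. Apply Lemma \ref{lem:key} at time $2^jt$ to the distance $d(r\,\cdot,r\,\cdot)/r$, with $r=2^{-j-1}$. Then add an independent $Z_{(4-3.5\cdot2^{-j})t}$ to both rescaled vectors. They become $H_j$ and $H_{j+1}$. Since $r^22^jt=2^{-j-2}t$, the bounds \eqref{eq:basic} and \eqref{eq:unif} yield
\[
d(H_j,H_{j+1})\le C2^{-j/2}\sqrt t\,\Delta_{t/2}.
\]
The vector $2^{-j}T_{2^jt}$ is centered with covariance $2^{-j}t\Sigma$, so $d(H_j,Z_{4t})\to0$. Summing over $j$ proves \eqref{eq:block}.

\medskip
\textbf{Step 2}. We show that, for $2\le m\le n$ and $s,s'\in[m/2,m]$,
\begin{equation}\label{eq:scale}
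d(Z_s,Z_{s'})\le C(\sqrt m+|s-s'|)\,\Delta_{m/2}.
\end{equation}
First let $0\le s'-s\le\sqrt{m/2}$. The Kullback--Leibler divergence of the law of $N_s$ from that of $N_{s'}$ is at most $(s'-s)^2/(2s)\le1/2$. By Pinsker's inequality, we can couple $Q_s$ and $Q_{s'}$ so that they agree with probability at least $1/2$. On that event,
\[
d(Z_s,Z_{s'})\le d(\gamma_{Q_s},\gamma_{s\Sigma})+d(\gamma_{Q_{s'}},\gamma_{s'\Sigma}).
\]
Taking expectations gives $d(Z_s,Z_{s'})\le4\sqrt m\,\Delta_{m/2}$. For general $s,s'$, subdivide the interval between them.

\medskip
\textbf{Step 3}. Let $\mathcal E(m):=d(U_m,Z_m)$. For an integer $m$ with $16\le m\le n$, put $t:=m/4$ and $M:=N_t\wedge\lfloor m/2\rfloor$. Then
\[
\E|M-t|\le\sqrt t,\qquad \E(N_t-M)\le Ce^{-cm}.
\]
Consider the chain
\[
U_m,\qquad U_M+Z_{m-M},\qquad U_M+Z_{3t},\qquad T_t+Z_{3t},\qquad Z_m,
\]
where $Z_{m-M}$ has law $\gamma_{(m-M)\Sigma}$ given $(M,U_M)$. Apply \eqref{eq:cond}, conditioning on $(M,U_M)$. The first link costs at most $\E\,\mathcal E(m-M)$. By \eqref{eq:scale}, the second costs at most $C\sqrt m\,\Delta_{m/2}$. The third costs at most $\E(N_t-M)\,\E\|X\|$, and the fourth is bounded by \eqref{eq:block}. Hence
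\begin{equation}\label{eq:rec}
\mathcal E(m)\le\E\,\mathcal E(m-M)+C\sqrt m\,\Delta_{m/8}+Ce^{-cm}\,\E\|X\| .
\end{equation}

Iterate \eqref{eq:rec} along the Markov chain $m\mapsto m-M$, started at $n$ and stopped when it falls below $16$. At each step,
\[
\Pr(M\ge m/8)\ge1-e^{-t/8}>1/3 .
\]
Since $(7/8)^6<1/2$, the expected number of visits to any interval $[2^k,2^{k+1})$ is at most $18$. Also $\mathcal E(m)\le C(\E\|X\|+\E\|Y\|)$ for $m<16$. Therefore
\[
\mathcal E(n)\le C\sum_{k\ge4:\ 2^k\le n}2^{k/2}\Delta_{2^{k-3}}+C(\E\|X\|+\E\|Y\|).
\]
By monotonicity, the $k$th term is at most $C\sum_{2^{k-4}<m\le2^{k-3}}\Delta_m/\sqrt m$. As $\mathcal E(n)=\sqrt n\,d_\F(S_n,Y)$, the theorem follows. \qed

\subsection*{Proof of Corollary \ref{cor:W}}
As in \eqref{eq:depois},
\[
\mathcal W(\gamma_{\hS_t},\gamma_\Sigma)\le\sqrt{N_t/t}\;\mathcal W(\gamma_{\bS_{N_t}},\gamma_\Sigma)+|\sqrt{N_t/t}-1|\,\E\|Y\|.
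\]
Jensen's inequality gives $\Delta_m\le Km^{-b}+m^{-1/2}\E\|Y\|$. Insert this in Theorem \ref{thm:main}. \qed

\subsection*{Proof of Proposition \ref{prop:log}}
Let $J:=\lfloor\frac12\log_4n\rfloor$, index the coordinates by $(j,l)\in\{1,\dots,J\}^2$, and put $\|x\|:=\|x\|_1/J$. Let $X$ equal the $(j,l)$th basis vector, with a random sign, with probability $4^j/n$. Otherwise let $X=0$. For large $n$ this defines a distribution, and $\E\|X\|+\E\|Y\|\le3$. Let $\F$ consist of the functions
\[
f_{r,y}(x):=\frac rJ\sum_{j,l}\cos\frac{x_{jl}+y_{jl}}{r},\qquad r>0,\ y\in\R^{J^2}.
\]
For $r=1/(2\pi\sqrt n)$ we have $f_{r,0}(S_n)=rJ$ and $\E f_{r,0}(Y)=r\sum_j\exp(-2\pi^24^j)\le r$. This gives the lower bound.

The matrix $Q_t$ is diagonal. Its entries $N_{jl}$ are independent Poisson variables with means $\lambda_j:=4^jt/n$. With $\psi_r(s):=re^{-s^2/(2r^2)}$,
\[
\sqrt t\,d_\F(\gamma_{\hS_t},\gamma_\Sigma)\le\sup_{r>0}\frac1J\sum_{j,l}\big|\psi_r(\sqrt{N_{jl}})-\psi_r(\sqrt{\lambda_j})\big| .
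\]
Put $\xi_{jl}:=|\sqrt{N_{jl}}-\sqrt{\lambda_j}|$, so that $\E\xi_{jl}^2\le\min(1,2\lambda_j)$. Each summand is at most $\xi_{jl}$. If $\xi_{jl}\le\sqrt{\lambda_j}/2$, it is at most $2x_je^{-x_j^2/8}\xi_{jl}$, where $x_j:=\sqrt{\lambda_j}/r$. Since $x_{j+1}=2x_j$, we have $\sum_jx_je^{-x_j^2/8}\le C$ for all $r$. The expected supremum is thus at most
\[
C\,\E\max_j\frac1J\sum_l\xi_{jl}+\sum_j\min\big(\sqrt{2\lambda_j},\,2/\sqrt{\lambda_j}\big).
\]
Each of the $J$ averages has mean at most $1$ and variance at most $1/J$, so their expected maximum is at most $2$. The last sum is bounded because $\lambda_{j+1}=4\lambda_j$. Hence $\Delta_m(\F)\le C/\sqrt m$. \qed

\subsection*{Proof of Theorem \ref{thm:rect}}
The case $\Sigma=0$ is trivial. Otherwise, delete the coordinates with variance zero, rescale the others to variance one, and replace $X$ by $(X,-X)$. There are now at most $2p$ coordinates, and the distances in the theorem become
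\[
\rho(U,V)=\sup_y|\Pr(U\le y)-\Pr(V\le y)|.
\]
We use this formula as the definition of $\rho$ for the rest of the proof. Put
\begin{gather*}
L:=\log(pn),\qquad K:=\max_{1\le m\le n}\sqrt m\,\Delta_m^{\re},\\
\widehat\rho_t:=\rho(\gamma_{\hS_t},\gamma_\Sigma),\qquad V_t:=1\vee\|\hS_t\|_\infty .
\end{gather*}
We have $K\ge\Pr(N_1=0)=e^{-1}$. Let $t_*:=\lceil64K^2\rceil$. If $t_*>n$, the theorem is trivial. So assume $t_*\le n$. Then $\Delta^{\re}_t\le1/8$ for $t\ge t_*$.

\medskip
\textbf{Step 1}. We show that, for integers $1\le m\le n$ and real $t\ge m$,
\begin{equation}\label{eq:tail}
\E\big[\sqrt{V_t}\,(\widehat\rho_t+1/n)\big]\le CK/\sqrt m,\qquad \E\|X\|_\infty\le CK .
\end{equation}
If $V_s>4$, some coordinate has standard deviation above $2$ under $\gamma_{\hS_s}$. Testing the interval $[-1,1]$ in that coordinate gives $\widehat\rho_s>1/4$. Hence $\Pr(V_s>4)\le4\Delta_s^{\re}$.

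Let $t\ge t_*$ and $\pi_k:=\Pr(V_t>4^{k+1})$ for $k\ge0$. The matrix $Q_{4^kt}$ is a sum of $4^k$ independent copies of $Q_t$, so
\[
1-(1-\pi_k)^{4^k}\le\Pr(V_{4^kt}>4)\le4\Delta_t^{\re}\le1/2 .
\]
Thus $\pi_k\le8\cdot4^{-k}\Delta_t^{\re}$, and
\[
\E\big[\sqrt{V_t}\,1\{V_t>4\}\big]\le\sum_{k\ge0}2^{k+2}\pi_k\le64\Delta_t^{\re}.
\]
This gives $\E\sqrt{V_t}\le10$ and the first bound in \eqref{eq:tail} for $t\ge t_*$.

For $t<t_*$, monotonicity of $tV_t$ gives $\E\sqrt{V_t}\le10\sqrt{t_*/t}\le CK/\sqrt t$, and the first bound follows again. The second follows from $\E\sqrt{V_1}\ge\Pr(N_1\ge1)\,\E\|X\|_\infty$.

\medskip
\textbf{Step 2}. For a random vector $W$, let $\Lambda(W)$ be the least $\Lambda$ such that $\max_j(W_j-y_j)$ has a density bounded by $\Lambda$ for every $y$. Adding an independent vector to $W$ does not increase $\Lambda(W)$. We show that, for $W$ independent of $U_k$ and $Z_k$,
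\begin{equation}\label{eq:smoothed}
\rho(U_k+W,Z_k+W)\le b\,\Lambda(W)\quad(1\le k\le n),\qquad b:=CK\sqrt L\log n .
\end{equation}
Assume that $\Lambda=\Lambda(W)$ is finite. The functions $x\mapsto\Pr(x+W\le y)/\Lambda$ form a class $\F$ that is admissible for $\|\cdot\|_\infty$.

Fix $\hS_t$, $u$ and $y$. Let $G_1\sim\gamma_{u\hS_t}$ and $G_0\sim\gamma_{u\Sigma}$, and put $\mu:=\max_j(W_j-y_j)$. If $\|G_i\|_\infty<|\mu|$, then $G_i+W\le y$ holds exactly when $\mu<0$. Given $W$, the probabilities of the events $\{G_i+W\le y\}$, $i=0,1$, therefore differ by at most
\[
\min\{\widehat\rho_t,\ 2p\,e^{-\mu^2/(2uV_t)}\}.
\]
Integrating over $\mu$ gives
\begin{align*}
d_\F(G_1,G_0)&\le2\sqrt{uV_t}\int_0^\infty\min\{\widehat\rho_t,2pe^{-x^2/2}\}\,dx\\
&\le2\sqrt{uV_t}\,\big(\sqrt{2L}\,\widehat\rho_t+2/n\big).
\end{align*}
By \eqref{eq:tail}, $\Delta_m(\F)\le CK\sqrt{L/m}$ for $m\le n$. Since $\E\|Y\|_\infty\le C\sqrt L$, Theorem \ref{thm:main} yields $\rho(S_k+W,Y+W)\le b\Lambda(W)/\sqrt k$. Replacing $W$ by $W/\sqrt k$ proves \eqref{eq:smoothed}.

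\medskip
\textbf{Step 3}. Let $\rho_k:=\rho(U_k,Z_k)$, and let $\xi$ be an independent scalar, uniform on $[0,8b]$. Lemma \ref{lem:naz} gives $\Lambda(Z_k)\le C\sqrt{L/k}$. For any $U$,
\[
\Pr(U+\xi\le y)\le\Pr(U\le y)\le\Pr(U+\xi\le y+8b).
\]
It follows that
\[
\rho_k\le\rho(U_k+\xi,Z_k+\xi)+Cb\sqrt{L/k}.
\]

For $2\le k\le n$, let $k_1:=\lfloor k/2\rfloor\ge k/3$. The density of $\max_j(U_{k_1,j}-y_j)+\xi$ at any point is $1/(8b)$ times the probability that the maximum lies in an interval of length $8b$. Thus
\[
\Lambda(U_{k_1}+\xi)\le C\sqrt{L/k}+\rho_{k_1}/(4b).
\]
Replace the last $k-k_1$ summands of $U_k$ by a Gaussian vector, using \eqref{eq:smoothed} with $W=U_{k_1}+\xi$. Then replace the first $k_1$ summands, using $W=Z_{k-k_1}+\xi$. This gives
\[
\sqrt k\,\rho_k\le Cb\sqrt L+\tfrac{\sqrt3}{4}\sqrt{k_1}\,\rho_{k_1}.
\]
Since $\rho_1\le1$, we conclude that $\max_{k\le n}\sqrt k\,\rho_k\le Cb\sqrt L$. This is the assertion. \qed

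\section{Proofs for Section \ref{sec:sub}}

Convolution with a smooth, compactly supported probability density preserves the Lipschitz bound, submodularity and L-convexity. By approximation, we may thus assume in the Gaussian comparisons that $f$ is smooth with bounded second derivatives. Submodularity then means that $\partial_j\partial_kf\le0$ for $j\ne k$. We use the Gaussian interpolation formula
\begin{equation}\label{eq:interp}
\frac{d}{ds}\int F\,d\gamma_{A+sM}=\frac12\int\langle M,\nabla^2F\rangle\,d\gamma_{A+sM}.
\end{equation}

\subsection*{Proof of Proposition \ref{prop:sub}}
The submodular $1$-Lipschitz functions form an admissible class $\F$. Let $\Sigma_0,\Sigma_1$ be covariance matrices and $\delta:=\|\Sigma_1-\Sigma_0\|_\infty$. Choose a diagonal matrix $D$, with entries in $[0,2\delta]$, such that $\Sigma_1+D$ and $\Sigma_0+\delta\mathbf 1\mathbf 1'$ have the same diagonal. Off the diagonal, the second matrix is entrywise at least as large. By \eqref{eq:interp},
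\[
\int f\,d\gamma_{\Sigma_0+\delta\mathbf 1\mathbf 1'}\le\int f\,d\gamma_{\Sigma_1+D}.
\]
Removing the two added Gaussian terms costs at most $C\sqrt{\delta\log p}$. By symmetry, $d_\F(\gamma_{\Sigma_0},\gamma_{\Sigma_1})\le C\sqrt{\delta\log p}$.

Symmetrization given $N_t$, together with $\E|N_t-t|\le\sqrt t$, shows that
\[
\E\|\hS_t-\Sigma\|_\infty\le CB^2(t^{-1}\log p)^{1/2}.
\]
Hence $\Delta_m(\F)\le CB(m^{-1}\log^3p)^{1/4}$. Also $\E\|X\|_\infty+\E\|Y\|_\infty\le CB\sqrt{\log p}$. Apply Theorem \ref{thm:main}. \qed

\subsection*{Proof of Theorem \ref{thm:comp}}
If $\epsilon>\sigma$, all coordinates of both Gaussian vectors have standard deviation at most $2\epsilon$, and the Lipschitz bound suffices. So let $\epsilon\le\sigma$. By treating $(\phi(x)+x)/2$ and $x$ separately, we may assume that $0\le\phi'\le1$.

Put $F:=\phi\circ f$ and $M:=\Sigma_1-\Sigma_0$. Adding $\epsilon^2I$ to both covariances costs at most $C\epsilon\sqrt{\log p}$. By \eqref{eq:interp}, it is then enough to bound $\langle M,\E\nabla^2F(G)\rangle$, where
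\[
G:=A^{1/2}g,\qquad g\sim\gamma_I,\qquad A:=\Sigma_0+sM+\epsilon^2I,\qquad 0\le s\le1 .
\]
We have $|v|_A\le3\sigma\|v\|_1$ and $\|M\|_\infty\le5\sigma^2$. Since $\min(|v|_{\Sigma_0},|v|_{\Sigma_1})\le|v|_A$, the assumption on $h$ gives
\begin{equation}\label{eq:quad}
|v'Mv|\le\epsilon\|v\|_1\,(2|v|_A+\epsilon\|v\|_1).
\end{equation}
Write
\[
\E\nabla^2F(G)=H+\E[\phi''(f)\nabla f\,(\nabla f)'],\qquad H:=\E[\phi'(f)\nabla^2f],
\]
with $f$ and its derivatives evaluated at $G$. Because $\|\nabla f\|_1\le1$, the bound \eqref{eq:quad} shows that the second term contributes at most $7\epsilon\sqrt{\log p}$. It remains to bound $\langle M,H\rangle$.

\medskip
\textbf{Step 1}. We show that the columns $H_j$ of $H$ satisfy
\begin{equation}\label{eq:rows}
\sum_j|H_j|_A\le\beta:=\sqrt{2\log(2p)}+3\sqrt{\log p}.
\end{equation}
Gaussian integration by parts gives $A^{1/2}\E\nabla\partial_jF(G)=\E[\partial_jF(G)\,g]$. So, for suitable Euclidean unit vectors $u_j$,
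\[
\sum_j|\E\nabla\partial_jF(G)|_A=\E\sum_j\partial_jF(G)\,u_j'g\le\E\max_j|u_j'g|\le\sqrt{2\log(2p)} .
\]
The part containing $\phi''$ satisfies $\sum_j|\E[\phi''(f)\,\partial_jf\,\nabla f]|_A\le3\sqrt{\log p}$. This proves \eqref{eq:rows}. Since $A-\epsilon^2I$ is positive semidefinite, it also follows that $\tr H\le\beta/\epsilon$.

\medskip
\textbf{Step 2}. The matrix $H$ is symmetric. Its off-diagonal entries are nonpositive, and its rows sum to zero because $\sum_k\partial_kf$ is constant. Hence $H=D(I-P)$, where $D$ is diagonal with entries $D_j:=H_{jj}\ge0$ and $P$ is a stochastic matrix. If $D_j=0$, take $P_{jj}=1$. The matrix $DP$ is symmetric, so $\sum_jD_j(P^i)_{jl}=D_l$ for all $i\ge0$.

Fix $k\ge1$, and let $w_j'$ be the $j$th row of $I-P^k$. Then $\|w_j\|_1\le2$, and
\[
D(I-P^k)^2=(I-P^k)'D(I-P^k)=\sum_jD_jw_jw_j' .
\]
From $I-P^k=\sum_{i<k}P^i(I-P)$ and the triangle inequality, we get
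\[
\sum_jD_j|w_j|_A\le k\sum_l|H_l|_A\le k\beta .
\]
Thus \eqref{eq:quad} gives
\begin{equation}\label{eq:square}
|\langle M,D(I-P^k)^2\rangle|\le4\epsilon k\beta+4\epsilon^2\tr H\le8\epsilon k\beta .
\end{equation}

\medskip
\textbf{Step 3}. Iterating the identity $2(I-P^k)=(I-P^k)^2+(I-P^{2k})$ gives
\[
H=\sum_{i=0}^{r-1}2^{-i-1}D(I-P^{2^i})^2+2^{-r}D(I-P^{2^r}).
\]
By \eqref{eq:square}, each term of the sum contributes at most $4\epsilon\beta$ to $|\langle M,H\rangle|$. The last term contributes at most
\[
2^{1-r}\|M\|_\infty\tr H\le10\cdot2^{-r}\sigma^2\beta/\epsilon .
\]
Take the least integer $r\ge0$ with $2^r\ge\sigma^2/\epsilon^2$. Then $|\langle M,H\rangle|\le(4r+10)\epsilon\beta$, as required. \qed

\subsection*{Proof of Theorem \ref{thm:L}}
The class $\F^L$ is admissible for $\|\cdot\|_\infty$. For $u\le1$ and $t\ge1$, apply Theorem \ref{thm:comp} with
\[
\Sigma_0=u\Sigma,\quad \Sigma_1=u\hS_t,\quad \sigma=\sqrt u,\quad \epsilon=\sqrt u\,\{h(\hS_t,\Sigma)+t^{-1/2}\}.
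\]
Then $\sigma/\epsilon\le\sqrt t$, and Lemma \ref{lem:cov} gives
\[
\Delta_m(\F^L)\le C_qB\,D_{m,q}\log^{7/2}(em).
\]
We also have $\E\|X\|_\infty+\E\|Y\|_\infty\le CB\sqrt{\log p}$ and $\sum_{m\le n}m^{-1+1/q}\le Cn^{1/q}\log n$. Theorem \ref{thm:main} completes the proof. \qed

\section{Proofs for Section \ref{sec:boot}}

\subsection*{Proof of Corollary \ref{cor:MB}}
Dropping $\bar X$ from $S_n^e$ changes the expected distance by at most $\E\|\bar X\|_\infty$. By symmetrization, this is at most $CB(n^{-1}\log p)^{1/2}$. The conditional law is then $\gamma_{\bS_n}$. Theorem \ref{thm:comp}, with $\sigma=1$ and $\epsilon=h(\bS_n,\Sigma)+n^{-1/2}$, and Lemma \ref{lem:cov} give
\[
\E\,d_{\F^L}(\gamma_{\bS_n},\gamma_\Sigma)\le CBD_{n,q}\log^{7/2}n .
\]
Combine this with Theorem \ref{thm:L}. \qed

\subsection*{Proof of Proposition \ref{prop:HS}}
The argument is a quantitative form of the Kac--Bernstein characterization of the normal law \cite{Kac39}. The vector
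\[
\frac{S_{2n}+S_{2n}^\varepsilon}{\sqrt2}=\frac1{\sqrt n}\sum_{i\le2n:\ \varepsilon_i=1}X_i
\]
has the law of $S_n$. Condition on the data and apply \eqref{eq:cond}. Replacing $S^\varepsilon_{2n}$ by an independent copy of $S_{2n}$ costs at most $\rho_{2n}^{HS}(\A)$, and the result has the law of $S_{4n}$. Hence
\[
\rho_\A(S_n,S_{4n})\le\rho_{2n}^{HS}(\A).
\]
Sum this bound along $n,4n,16n,\dots$. By the classical CLT over convex sets \cite{BR86}, applied on the range of $\Sigma$, we have $\rho_\A(S_m,Y)\to0$ as $m\to\infty$. \qed

\end{document}
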